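\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\AA}{\mathcal A}
\newcommand{\HH}{\mathcal H}
\newcommand{\TT}{\mathcal T}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Exponential stability for damped-undamped plates]
{A short proof of exponential stability for coupled damped and undamped plates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Denk and Kammerlander proved that the energy of an undamped plate surrounded
by a structurally damped plate decays exponentially, however thin the damped
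part is. We give an elementary proof based on a single compactly supported
multiplier and the energy identity. It works in every dimension and gives a
decay rate with explicit dependence on the damping factor.
\end{abstract}

\subjclass[2020]{74K20; 74H40; 35B40; 35Q74}
\keywords{Plate equation, transmission problem, exponential stability,
multiplier method}

\maketitle

\section{Introduction}

This note deals with a clamped plate made of two materials. The outer one is
structurally damped, and the inner one does not dissipate energy at all. Denk
and Kammerlander (\cite{DK}, Theorem~4.5) showed that the corresponding
semigroup is exponentially stable in dimensions $n\le4$. Their proof
establishes $H^4$-regularity on both sides of the interface, excludes imaginary
eigenvalues, and bounds the resolvent at high frequencies by Rellich identities
with interface terms. The last step needs estimates for the fully damped plate
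in Sobolev spaces of negative order, which come from analytic semigroups and
extrapolation scales. Pr\"uss' theorem then gives the decay. Our aim is a
direct proof which needs none of these steps.

Localized structural damping has been studied in several other settings. For a
beam damped near one end, Gevrey regularity and exponential stability are
proved in \cite{CD}. For a hinged plate with a small damping region,
logarithmic decay is obtained in \cite{AHR} from Carleman estimates. The recent
paper \cite{AHT} treats two velocity-coupled plates on the same domain, using
unique continuation, resolvent estimates and multipliers, and proves
exponential decay for bounded measurable damping coefficients. The earlier work
closest to ours in method is that of Tebou \cite{Teb09,Teb12}, who studies
plates with localized nonlinear structural damping in the time domain by
perturbed energies and multipliers.

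Let $n\ge1$, and let $\Omega,\Omega_2\subset\R^n$ be bounded $C^4$-domains with
$\overline{\Omega_2}\subset\Omega$. The damped material fills
$\Omega_1:=\Omega\setminus\overline{\Omega_2}$, which need not be connected. We
write $\Gamma_1:=\partial\Omega$ for the outer boundary,
$\Gamma:=\partial\Omega_2$ for the interface, and $\nu$ for the outer unit
normal of $\Omega$ and $\Omega_2$, respectively. For $\rho>0$ and $t>0$, the
system reads
\begin{equation}\label{eq:system}
\begin{aligned}
 \partial_t^2u_1+\Delta^2u_1-\rho\Delta\partial_tu_1&=0&&\text{in }\Omega_1,\\
 \partial_t^2u_2+\Delta^2u_2&=0&&\text{in }\Omega_2,\\
 u_1=\partial_\nu u_1&=0&&\text{on }\Gamma_1,
\end{aligned}
\end{equation}
with the following transmission conditions on $\Gamma$:
\begin{gather}
 u_1=u_2,\qquad \partial_\nu u_1=\partial_\nu u_2,\label{eq:tm-low}\\
 \Delta u_1=\Delta u_2,\qquad
 \partial_\nu\Delta u_1-\rho\partial_\nu\partial_tu_1=\partial_\nu\Delta u_2.
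 \label{eq:tm-high}
\end{gather}
If $u$ denotes the function which equals $u_j$ on $\Omega_j$, the energy is
\[
 E(t):=\frac12\int_\Omega\big(|\partial_tu|^2+|\Delta u|^2\big)\,dx .
\]
In Theorem~\ref{thm:main} we prove that
\[
 E(t)\le e^{2-2\kappa t}E(0)\quad(t\ge0),\qquad
 \kappa=\frac{c\rho}{1+\rho^2},
\]
where $c>0$ depends only on $\Omega$ and $\Omega_2$, together with a uniform
resolvent bound on the imaginary axis.

The proof treats the system as one weak equation on $\Omega$ and tests it with
$m\cdot\nabla u+qu$, where the vector field $m$ has compact support. Hence no
integral over $\Gamma$ or $\Gamma_1$ occurs. Multipliers of this kind are
classical (see \cite{Zua,Kom,Liu}), and the argument is short for two reasons.
First, $q$ is given by a formula in terms of $m$ which absorbs the second-order
cut-off error at once, so that no separate local estimate of $\Delta u$ is
needed. Second, the remaining lower-order term in $u$ is exactly the
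dissipation of another solution, namely a time primitive of $u$. This takes the
place of the usual compactness-uniqueness argument, or of an auxiliary
multiplier as in \cite{CR}. The idea of applying the energy identity to a time
primitive is due to Morawetz \cite{Mor}, see also \cite{IM}. The final passage
from an integral bound to exponential decay is the easy case of Datko's theorem
\cite{Dat}.

Section~2 sets up the semigroup, Section~3 collects the information provided by
the damping, and Section~4 contains the multiplier estimate and the theorem.

\section{The first-order system}

We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the scalar product and
the norm of the complex space $L^2(\Omega)$, and add the subscript $\Omega_1$
for those of $L^2(\Omega_1)$. Matrices carry the Frobenius norm. Constants $C$
depend only on $\Omega$ and $\Omega_2$, and in particular not on $\rho$. For
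$u\in H^2_0(\Omega)$ with Hessian $D^2u$, we have
\begin{equation}\label{eq:hessian}
 \|D^2u\|=\|\Delta u\|,\qquad \|u\|_{H^2(\Omega)}\le C\|\Delta u\|,
\end{equation}
by integration by parts and Poincar\'e's inequality for test functions, and by
density. Thus $\HH:=H^2_0(\Omega)\times L^2(\Omega)$ is a Hilbert space with
the norm given by $\|(u,v)\|_\HH^2:=\|\Delta u\|^2+\|v\|^2$.

Let $D(\AA)$ consist of all $(u,v)\in H^2_0(\Omega)\times H^2_0(\Omega)$ for
which there is $g\in L^2(\Omega)$ with
\begin{equation}\label{eq:weak}
 \langle g,\phi\rangle=-\langle\Delta u,\Delta\phi\rangle
 -\rho\langle\nabla v,\nabla\phi\rangle_{\Omega_1}
 \quad(\phi\in H^2_0(\Omega)),
\end{equation}
and set $\AA(u,v):=(v,g)$. Problem \eqref{eq:system}--\eqref{eq:tm-high} then
becomes $\partial_tU=\AA U$ for $U=(u,\partial_tu)$, and
$E=\frac12\|U\|_\HH^2$.

\begin{remark}
This is the operator defined in \cite{DK}, Section~2. Indeed, the pairs
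$(u_1,u_2)\in H^2(\Omega_1)\times H^2(\Omega_2)$ which satisfy the clamped
conditions and \eqref{eq:tm-low} are the restrictions of the functions in
$H^2_0(\Omega)$. Taking $\phi\in C_0^\infty(\Omega_j)$ in \eqref{eq:weak} gives
$g=-\Delta^2u_1+\rho\Delta v_1$ in $\Omega_1$ and $g=-\Delta^2u_2$ in
$\Omega_2$. So $g\in L^2(\Omega)$ means that $\Delta^2u_j\in L^2(\Omega_j)$ for
$j=1,2$, and with this $g$ the identity \eqref{eq:weak} is the weak form of
\eqref{eq:tm-high} imposed in \cite{DK}.
\end{remark}

We use the Lumer--Phillips theorem in the following form (\cite{EN},
Corollary~II.3.20): if $\AA$ is a dissipative operator in a Hilbert space and
$\mu-\AA$ is surjective for some $\mu>0$, then $\AA$ is densely defined and
generates a $C_0$-semigroup of contractions.

\begin{lemma}\label{lem:gen}
The operator $\AA$ generates a $C_0$-semigroup $(\TT(t))_{t\ge0}$ of
contractions on $\HH$. It is invertible with
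$\|\AA^{-1}\|_{L(\HH)}\le C(1+\rho)$, and
\begin{equation}\label{eq:diss}
 \Re\langle\AA U,U\rangle_\HH=-\rho\|\nabla v\|_{\Omega_1}^2
 \quad(U=(u,v)\in D(\AA)).
\end{equation}
\end{lemma}

\begin{proof}
The choice $\phi=v$ in \eqref{eq:weak} gives \eqref{eq:diss}. Given
$(v,g)\in\HH$, the Riesz representation theorem yields exactly one
$u\in H^2_0(\Omega)$ satisfying \eqref{eq:weak}, and
$\|\Delta u\|\le C(\|g\|+\rho\|\Delta v\|)$. As $\|v\|\le C\|\Delta v\|$, this
proves the claim on $\AA^{-1}$. By a Neumann series,
$\mu-\AA=(\mu\AA^{-1}-1)\AA$ is surjective for small $\mu>0$, and the
Lumer--Phillips theorem applies.
\end{proof}

For $U_0\in D(\AA)$, we call $U(t)=(u(t),v(t)):=\TT(t)U_0$ a \emph{classical
solution}. It belongs to $C^1([0,\infty),\HH)$, takes values in $D(\AA)$, and
satisfies $\partial_tu=v$ as well as \eqref{eq:weak} with $g=\partial_tv$.

\section{A priori estimates in the damped region}

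The energy identity controls the velocity in $\Omega_1$. Since $\AA$ is
invertible, it controls the displacement there, too.

\begin{lemma}\label{lem:primitive}
Every classical solution satisfies
\[
 \int_0^\infty\|\nabla v\|_{\Omega_1}^2\,dt\le\frac1{2\rho}\|U_0\|_\HH^2,
 \qquad
 \int_0^\infty\|\nabla u\|_{\Omega_1}^2\,dt
 \le\frac1{2\rho}\|\AA^{-1}U_0\|_\HH^2 .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:diss}, we have
$\frac{d}{dt}\|U\|_\HH^2=-2\rho\|\nabla v\|_{\Omega_1}^2$, and integration
gives the first estimate. The second one is the first one for the classical
solution $W(t):=\TT(t)\AA^{-1}U_0$. In fact, $\AA W=U$, so the second component
of $W$ is $u$.
\end{proof}

Near the clamped boundary, the gradient also bounds the function itself.

\begin{lemma}\label{lem:poincare}
There is an open set $\omega\subset\Omega_1$ such that $\Omega\setminus\omega$
is compact and
\[
 \|w\|_{H^1(\omega)}\le C\|\nabla w\|_{\Omega_1}\quad(w\in H^1_0(\Omega)).
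\]
\end{lemma}

\begin{proof}
Cover $\Gamma_1$ by finitely many open balls $B_j$ which are centred on
$\Gamma_1$ and disjoint from $\overline{\Omega_2}$, and let
$\omega:=\Omega\cap\bigcup_jB_j$. Then
$\Omega\setminus\omega=\overline\Omega\setminus\bigcup_jB_j$ is compact. The
extension of $w$ by zero belongs to $H^1(B_j)$ and vanishes on the fixed set
$B_j\setminus\Omega$ of positive measure. Poincar\'e's inequality in $B_j$
therefore gives $\|w\|_{L^2(B_j)}\le C\|\nabla w\|_{L^2(B_j)}$, and it remains
to sum over $j$.
\end{proof}

\section{Exponential stability}

Fix $m\in C_0^\infty(\Omega;\R^n)$ with $m(x)=x$ in a neighbourhood of
$\Omega\setminus\omega$. We define
\[
 S:=(\partial_jm_k-\delta_{jk})_{j,k=1}^n,\qquad p:=2|S|^2,\qquad
 q:=\tfrac12\div m+p-1,
\]
and use the multiplier
\[
 Mw:=m\cdot\nabla w+qw .
\]
The functions $p$, $\Delta m$, $\nabla q$ and $\Delta q$ are smooth and bounded
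and vanish outside $\omega$. By \eqref{eq:hessian}, we have
$\|Mw\|_{H^1(\Omega)}\le C\|\Delta w\|$ for $w\in H^2_0(\Omega)$. Since
$2\Re(\overline w\,m\cdot\nabla w)=m\cdot\nabla|w|^2$ and $m$ has compact
support, one integration by parts gives
\begin{equation}\label{eq:M}
 \Re\langle w,Mw\rangle=\int_\Omega(p-1)|w|^2\,dx
 \quad(w\in L^2(\Omega)\cap H^1_{\mathrm{loc}}(\Omega)).
\end{equation}

\begin{lemma}\label{lem:elastic}
If $(u,v)\in D(\AA)$, then $Mu\in H^2_0(\Omega)$ and
\[
 \Re\langle\Delta u,\Delta Mu\rangle
 \ge\tfrac12\|\Delta u\|^2-C\|\Delta u\|\,\|\nabla u\|_{\Omega_1}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:weak}, we have $\Delta^2u\in H^{-1}(\Omega)$. For
$\zeta\in C_0^\infty(\Omega)$, the commutator $[\Delta^2,\zeta]$ has order
three, so $(1+\Delta^2)(\zeta u)\in H^{-1}(\R^n)$, and the Fourier transform
shows that $\zeta u\in H^3(\R^n)$. Thus $u\in H^3_{\mathrm{loc}}(\Omega)$. As
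$m$ and $q+1$ have compact support in $\Omega$, it follows that
$Mu\in H^2_0(\Omega)$.

The product rule gives
\[
 \Delta Mu=M\Delta u+2\Delta u+2\sum_{j,k}S_{jk}\partial_j\partial_ku+r,
 \qquad r:=(\Delta m+2\nabla q)\cdot\nabla u+(\Delta q)u .
\]
We take the scalar product with $\Delta u$ and apply \eqref{eq:M} to
$w=\Delta u$. This yields
\[
 \Re\langle\Delta u,\Delta Mu\rangle\ge
 \int_\Omega\Big((1+p)|\Delta u|^2-2|S|\,|\Delta u|\,|D^2u|\Big)\,dx
 -\|\Delta u\|\,\|r\| .
\]
By the choice of $p$, we have
$2|S|\,|\Delta u|\,|D^2u|\le p|\Delta u|^2+\frac12|D^2u|^2$. Due to
\eqref{eq:hessian}, the integral is therefore at least
$\frac12\|\Delta u\|^2$. Finally, $r$ vanishes outside $\omega$, so
$\|r\|\le C\|\nabla u\|_{\Omega_1}$ by Lemma~\ref{lem:poincare}.
\end{proof}

\begin{proposition}\label{prop:integral}
Every classical solution satisfies
\[
 \int_0^\infty\|U(t)\|_\HH^2\,dt\le C(\rho+\rho^{-1})\|U_0\|_\HH^2 .
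\]
\end{proposition}

\begin{proof}
The function $\Phi(t):=\Re\langle v(t),Mu(t)\rangle$ is continuously
differentiable, and $|\Phi(t)|\le C\|U(t)\|_\HH^2\le C\|U_0\|_\HH^2$. By
Lemma~\ref{lem:elastic}, we may take $\phi=Mu$ in \eqref{eq:weak}, which gives
\[
 \Phi'=\Re\langle v,Mv\rangle-\Re\langle\Delta u,\Delta Mu\rangle
 -\rho\Re\langle\nabla v,\nabla Mu\rangle_{\Omega_1}.
\]
The first term is at most $-\|v\|^2+C\|\nabla v\|_{\Omega_1}^2$ by \eqref{eq:M}
and Lemma~\ref{lem:poincare}. The second is estimated in
Lemma~\ref{lem:elastic}, and the third is at most
$C\rho\|\nabla v\|_{\Omega_1}\|\Delta u\|$. With Young's inequality, we obtain
\[
 \Phi'\le-\tfrac14\|U\|_\HH^2
 +C\Big(\|\nabla u\|_{\Omega_1}^2+(1+\rho^2)\|\nabla v\|_{\Omega_1}^2\Big).
\]
Integrating over $(0,T)$ and using Lemmas~\ref{lem:primitive} and
\ref{lem:gen}, we arrive at
\[
 \frac14\int_0^T\|U\|_\HH^2\,dt
 \le\Phi(0)-\Phi(T)+C\,\frac{1+\rho^2}{\rho}\,\|U_0\|_\HH^2 .
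\]
The assertion follows from the bound on $\Phi$, since $1\le\rho+\rho^{-1}$ and
$T$ is arbitrary.
\end{proof}

\begin{theorem}\label{thm:main}
There is a constant $c>0$, depending only on $\Omega$ and $\Omega_2$, such that
for all $\rho>0$ and with $\kappa:=c\rho/(1+\rho^2)$ we have
\[
 \|\TT(t)U_0\|_\HH\le e^{1-\kappa t}\|U_0\|_\HH\quad(t\ge0,\ U_0\in\HH).
\]
Moreover, the imaginary axis belongs to the resolvent set of $\AA$, and
\[
 \|(\mathrm i\lambda-\AA)^{-1}\|_{L(\HH)}\le e/\kappa\quad(\lambda\in\R).
\]
\end{theorem}

\begin{proof}
Let $K:=C(\rho+\rho^{-1})$ be the constant in Proposition~\ref{prop:integral}.
The norm of a classical solution is nonincreasing, so
$t\|U(t)\|_\HH^2\le K\|U_0\|_\HH^2$. As $D(\AA)$ is dense, this gives
$\|\TT(\tau)\|_{L(\HH)}\le e^{-1}$ for $\tau:=e^2K$. Because $\TT$ is a
semigroup of contractions,
\[
 \|\TT(t)\|_{L(\HH)}\le e^{-\lfloor t/\tau\rfloor}\le e^{1-t/\tau}
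 \quad(t\ge0),
\]
which is the first claim with $\kappa:=1/\tau$. Consequently, for
$\lambda\in\R$ and $F\in\HH$ the integral
$\int_0^\infty e^{-\mathrm i\lambda t}\TT(t)F\,dt$ converges absolutely, and
its norm is at most $(e/\kappa)\|F\|_\HH$. By the Laplace transform formula for
the resolvent (\cite{EN}, Theorem~II.1.10), $\mathrm i\lambda-\AA$ is
invertible and this integral equals $(\mathrm i\lambda-\AA)^{-1}F$.
\end{proof}

\end{document}
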